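\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\II}{{\rm II}}
\newcommand{\rd}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\bb}{{\bf b}}

\title[Uniqueness of the model geometry]{Uniqueness of the model geometry for unbendable rational curves with isotrivial varieties of minimal rational tangents}
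\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each Legendrian variety $S$, Hwang constructed unbendable rational curves on a partial completion of the Heisenberg group whose varieties of minimal rational tangents (VMRT) are equivalent to $S$, and proposed them as the model geometry for lines on contact manifolds. We prove that there is no other model when $S$ is not uniruled modulo its projective automorphisms: on any contact manifold, a general member of a family of lines with VMRT equivalent to $S$ has the same germ of neighborhoods as one of Hwang's curves. No compactness is assumed, and $S$ may be singular. The same method proves the local flatness of isotrivial VMRT-structures of complete intersection type in dimension at least two, for all multi-degrees other than $[2]$, $[3]$ and $[2,2]$. Both results come from a study of the points of a rational curve at which the isotriviality degenerates.
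\end{abstract}

\maketitle

\section{Introduction}

A nonsingular rational curve $C$ in a complex manifold $X$ is unbendable if its normal bundle splits as $\sO(1)^{\oplus p}\oplus\sO^{\oplus q}$. The deformations of $C$ through a point $x\in C$ have tangent directions which fill a germ of $p$-dimensional submanifolds in $\BP T_xX$, the variety of minimal rational tangents (VMRT) at $x$. Two such curves are {\em germ-equivalent} if some biholomorphic map between neighborhoods sends one to the other. The VMRT is the basic invariant of this equivalence, and one would like to know when it is a complete invariant.

\begin{definition}\label{d.iso}
Let $Z\subset\BP V$ be an irreducible, linearly nondegenerate projective variety of dimension $p\geq1$, and let $\Gamma_Z\subset{\rm PGL}(V)$ be the group preserving $Z$. A family of unbendable rational curves on $X$ is {\em $Z$-isotrivial} if, near a general point of its universal family, there are injective linear maps $V\to T_xX$, holomorphic in $x$, which send germs of $Z$ to the VMRT's. When $\dim X=\dim V$, the family is {\em locally flat} if these maps can be chosen so that the elements of $V$ become commuting vector fields.
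\end{definition}

Throughout, `general' means belonging to a dense open subset. The following is the germ version of Question 1.11 in \cite{Hw26}, which is the main topic of that survey.

\begin{question}\label{q.1}
For a given $Z$, what are the germ-equivalence classes of general members of $Z$-isotrivial families?
\end{question}

Suppose that the curves are subordinate to a contact structure, that is, they are all tangent to a contact distribution on $X$. Then the VMRT is Legendrian. Conversely, let $(V,\omega)$ be a symplectic vector space of dimension $2m\geq4$, let $\BH$ be its Heisenberg group and let $S\subset\BP V$ be Legendrian. The left translates of the subgroups $\exp(\C\alpha)$, $[\alpha]\in S$, are called $S$-lines. By Theorem 4.9 of \cite{Hw21}, for each nonsingular point $[\alpha]\in S$, a neighborhood of $\exp(\C\alpha)$ has a partial completion to a contact manifold in which the nearby $S$-lines close up to an $S$-isotrivial family of unbendable rational curves. We write $C_\alpha$ for the closure of $\exp(\C\alpha)$. Hwang suggested in \cite{Hw21} that the germ of $C_\alpha$ should be the model geometry for lines on contact manifolds. Our main result shows that, for a large class of $S$, every isotrivial family is equivalent to this model.

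\begin{theorem}\label{t.main}
Let $S\subset\BP V$ be an irreducible nondegenerate Legendrian variety of positive dimension satisfying one of the following conditions.
\begin{itemize}
\item[(a)] $\Gamma_S$ is finite and $S/\Gamma_S$ is not uniruled.
\item[(b)] $S$ is nonsingular, it is not covered by lines, and $H^0(S,TS(1))=0$.
\end{itemize}
Then a general member of any $S$-isotrivial family of unbendable rational curves subordinate to a contact structure is germ-equivalent to $C_\alpha$ for some $[\alpha]\in S$, by a map preserving the contact structures.
\end{theorem}

In particular, isotriviality alone produces a Heisenberg algebra of contact vector fields near the curve. Condition (a) allows singularities and does not require linear normality. Every projective variety of positive dimension is birational to a Legendrian variety (see \cite{Bry}, \cite{Bu}), and (a) holds for all Legendrian models of a non-uniruled variety without birational automorphisms.

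The closest earlier results are those of Mok \cite{Mo} and Hong--Hwang \cite{HH}, which recognize adjoint varieties by their VMRT's. There $S$ is homogeneous, and the proofs use the parabolic geometry attached to it. In dimension five, the symmetries of Legendrian cone structures were studied in \cite{HT}. The LeBrun--Salamon conjecture, one motivation of \cite{Hw21}, is proved in the recent preprints \cite{OAI} and \cite{HLW}. These concern compact Fano manifolds, while Theorem \ref{t.main} concerns arbitrary germs.

Our method also applies when the VMRT spans the tangent space.

\begin{theorem}\label{t.flat}
Let $Z\subset\BP V$ be nonsingular and let $\sK$ be a $Z$-isotrivial family on a complex manifold $X$ with $\dim X=\dim V$. Assume the following.
\begin{itemize}
\item[(1)] Either $\Gamma_Z$ is finite and $Z/\Gamma_Z$ is not uniruled; or $H^0(Z,TZ(1))=0$ and $\sK$ consists of the unbendable members of a family of minimal rational curves on a projective manifold with general VMRT equivalent to $Z$.
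\item[(2)] A general point of $Z$ lies on no line in $Z$, and on no curve along which a hyperplane is tangent to $Z$.
\item[(3)] $H^0(Z,\sO(1))=V^*$, $H^0(Z,\Omega^1_Z(1))=0$, and the tangent lines of $Z$ span $\wedge^2V$.
\end{itemize}
Then $\sK$ is locally flat.
\end{theorem}

\begin{corollary}\label{c.CI}
Let $Z\subset\BP^{n-1}$ be a nonsingular nondegenerate complete intersection of dimension at least two, whose multi-degree is not $[2]$, $[3]$ or $[2,2]$. If a family of minimal rational curves on an $n$-dimensional projective manifold has general VMRT projectively equivalent to $Z$, then it is locally flat.
\end{corollary}

Fu and Hwang (\cite{FH}, Theorem 1.7; see \cite{Hw26}, Theorem 5.3) proved this when $Z$ is covered by lines, a case we use. They also proved it when $Z$ lies on a nonsingular hypersurface of degree $m_1\geq3$ and all its other degrees are at least $m_1+2$, and they treated curves. Corollary \ref{c.CI} removes the restrictions on the remaining complete intersections, for instance those cut out by equations of equal degree.

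The approach of \cite{Hw10}, \cite{FH} and \cite{HL} is to show by linear algebra that a certain space of possible torsion tensors is small. We use the whole rational curve instead. Along each curve, the isotriviality breaks down at finitely many focal points, which are the eigenvalues of an endomorphism of a tangent space of $Z$. In Section \ref{s.focal}, we show that if this endomorphism is not a scalar, then the degenerations at the focal points produce lines in $Z$ or hyperplanes tangent to $Z$ along curves. Theorem \ref{t.flat} is deduced in Section \ref{s.flat}, where we also show that the condition on hyperplanes cannot be omitted. Theorem \ref{t.main} is proved in Section \ref{s.Leg}. We do not obtain a classification for the Legendrian varieties which satisfy neither (a) nor (b).

\section{Preliminaries on isotrivial families}\label{s.prelim}

\begin{definition}\label{d.family}
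A {\em family of unbendable rational curves} on $X$ consists of a $\BP^1$-bundle $\rho:\sU\to\sK$ over a connected complex manifold and a holomorphic map $\mu:\sU\to X$ with the following property. Each fiber $C=\rho^{-1}(z)$ is immersed by $\mu$ with normal bundle $N\cong\sO(1)^{\oplus p}\oplus\sO^{\oplus q}$, $p\geq1$, and the natural map $T_z\sK\to H^0(C,N)$ is bijective. In statements about germ-equivalence, the curves are assumed to be embedded.
\end{definition}

We use the following standard facts (see \cite{Hw01}). The map $\mu$ is a submersion. Write $T^\rho={\rm Ker}(\rd\rho)$ and $T^\mu={\rm Ker}(\rd\mu)$. At $y\in C$, the map $\rd\rho$ identifies $T^\mu_y$ with the space of sections of $N$ vanishing at $y$, so that $T^\mu|_C\cong\sO(-1)^{\oplus p}$. We have
$$\mu^*TX|_C=P\oplus\sO^{\oplus q},\qquad P\cong\sO(2)\oplus\sO(1)^{\oplus p}.$$
The tangent map $\tau(y):=\rd\mu(T^\rho_y)\in\BP T_{\mu(y)}X$ is an immersion on the fibers of $\mu$. Its image near $y$ is the VMRT, whose affine tangent space at $\tau(y)$ is $P_y$.

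The next lemma is a form of Proposition 2.1 in \cite{HM01}.

\begin{lemma}\label{l.germ}
Let $\sU$ and $\sU'$ be the universal families of two families of embedded unbendable rational curves. If a biholomorphic map between neighborhoods of $y\in\sU$ and $y'\in\sU'$ preserves $T^\rho$ and $T^\mu$, then it extends to a germ-equivalence between the members through $y$ and $y'$.
\end{lemma}

\begin{proof}
The map induces a local biholomorphism $\sK\to\sK'$. Embed $\sU$ in the Grassmannian bundle ${\rm Gr}(p,T\sK)$ by $y\mapsto\rd\rho(T^\mu_y)$, and likewise $\sU'$. The derivative of $\sK\to\sK'$ sends an arc of each fiber of $\rho$ into $\sU'$, hence the whole fiber. Thus the map extends to neighborhoods of the two fibers. The extension preserves $T^\mu$ by analytic continuation, so it descends to neighborhoods of the two curves.
\end{proof}

\begin{notation}\label{n.frame}
Let $\sK$ be $Z$-isotrivial. On a neighborhood $\sU^o$ of a general point of $\sU$, with $M=\mu(\sU^o)$, Definition \ref{d.iso} associates to each $v\in V$ a vector field $v^\sharp$ on $M$. We call $v\mapsto v^\sharp$ the {\em frame}. There is a holomorphic map $\pi$ from $\sU^o$ to the nonsingular locus of $Z$ such that $\tau(y)$ is spanned by $\pi(y)^\sharp$. We fix an affine chart $\{\ell_0=1\}\subset V$ of $\BP V$ and regard $\alpha=\pi(y)$ as a vector in this chart.

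Write $\hT_\alpha\subset V$ for the affine tangent space of $Z$ and $T_\alpha=\hT_\alpha\cap{\rm Ker}(\ell_0)\cong\hT_\alpha/\C\alpha$. The second fundamental form of $Z$, with values in $V/\hT_\alpha$, is denoted by $\II$. After shrinking, $(\mu,\pi)$ identifies $\sU^o$ with the product of $M$ and an open subset of $Z$. Then $T^\rho$ is spanned by a vector field
$$Y=\alpha^\sharp+\nu,\qquad \nu=\nu(x,\alpha)\in T_\alpha.$$
In brackets such as $[\alpha^\sharp,\beta^\sharp]$, the vectors $\alpha,\beta\in V$ are held fixed.
\end{notation}

The following expresses the characteristic property of the curves (\cite{HM04}, Proposition 8) in terms of the frame.

\begin{lemma}\label{l.bracket}
For $\beta\in\hT_\alpha$, we have $[\alpha^\sharp,\beta^\sharp]+\II(\nu,\beta)^\sharp\equiv0$ modulo $\hT_\alpha^\sharp$.
\end{lemma}

\begin{proof}
We may assume $\beta\in T_\alpha$. Extend it to a local vector field $\bb$ on $Z$, regarded as a section of $T^\mu$. On $(T\sU/T^\rho)|_C=T_z\sK\otimes\sO_C$, the Lie derivative by $Y$ is ordinary differentiation. Since $T^\mu$ lies in the constant subbundle given by $H^0(C,P/TC)$, all iterated Lie derivatives of $\bb$ are sent by $\rd\mu$ into $P=\hT^\sharp_\alpha$. Now $[Y,\bb]\equiv-\beta^\sharp$ modulo $T^\mu$, and
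$$\rd\mu([Y,[Y,\bb]])\equiv-[\alpha^\sharp,\beta^\sharp]-(\p_\nu\beta)^\sharp\mod\hT_\alpha^\sharp.$$
As $\p_\nu\beta$ represents $\II(\nu,\beta)$, the lemma follows.
\end{proof}

\begin{proposition}\label{p.nu}
If $\Gamma_Z$ is finite and $Z/\Gamma_Z$ is not uniruled, then $\nu=0$.
\end{proposition}

\begin{proof}
Consider pairs $(f,a)$ of an injective linear map $f:V\to\C^{\dim X}$ and a nonsingular point $a\in Z$. By the Noetherian property, there is an integer $j$ such that the $j$-jet of $f(Z)$ at $f(a)$ determines its germ. Since $Z$ is irreducible and nondegenerate, this jet determines the orbit $\Gamma_Z\cdot a$.

Let $C$ be a fiber of $\rho$ meeting $\sU^o$. The $j$-jets of the VMRT's along $C$ form a holomorphic, hence algebraic, section of a jet bundle over $C$. Consider the pairs $(y,\Gamma_Z\cdot a)\in C\times Z/\Gamma_Z$ such that the $j$-jet of the VMRT at $y$ is a linear image of the $j$-jet of $Z$ at $a$. They form a constructible set with at most one point over each $y$. This set contains the graph of the map $C\cap\sU^o\to Z/\Gamma_Z$ induced by $\pi$, so that map is rational. If $\nu\neq0$, we obtain rational curves through all points of an open subset of $Z/\Gamma_Z$, a contradiction.
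\end{proof}

\begin{definition}\label{d.focal}
Assume $\nu=0$. Then $\pi$ factors locally through $\sK$. After shrinking $\sK$, it is therefore defined on all of $\sU$ and is constant on the fibers of $\rho$. Fix a point of $\sU^o$, the fiber $C=\rho^{-1}(z)$ through it, and $\alpha=\pi(C)$. Choose an affine coordinate $s$ on $C$ vanishing at this point, and put $t=1/s$. As $T^\mu|_C\cong\sO(-1)^{\oplus p}$, there are linear maps $a_0,a_1:T_\alpha\to T_z\sK$ with
$$\rd\rho(T^\mu_s)=(a_0+sa_1)(T_\alpha),\qquad\rd\pi\circ a_0={\rm Id}.$$
Define $B:=-\rd\pi\circ a_1\in{\rm End}(T_\alpha)$. In the frame $ta_0+a_1$ of $T^\mu$ over $t\in\C$, the map $\rd\pi:T^\mu\to T_\alpha$ is $t-B$. The points of $C$ where $t$ is an eigenvalue of $B$ are the {\em focal points}.
\end{definition}

\begin{lemma}\label{l.H}
Assume $\nu=0$, and let $H$ be the endomorphism of $\hT_\alpha/\C\alpha$ induced by $\beta\mapsto[\alpha^\sharp,\beta^\sharp]$ at the chosen point. Then $H=c_1B+c_2\,{\rm Id}$ for some numbers $c_1\neq0$ and $c_2$.
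\end{lemma}

\begin{proof}
Along $C$, write $Y=\lambda(s)\p_s$. The field $\bb$ in the proof of Lemma \ref{l.bracket} is $\bb(s)=(a_0+sa_1)(1-sB)^{-1}\beta$. Modulo $T^\mu_0$, we have $\bb'(0)\equiv a_1\beta$ and $\bb''(0)\equiv2a_1B\beta$. On the other hand, modulo $T^\rho$,
$$\lambda\bb'=[Y,\bb]=-\beta^\sharp,\qquad\lambda^2\bb''+\lambda\lambda'\bb'=[Y,[Y,\bb]]=-[\alpha^\sharp,\beta^\sharp].$$
Hence $H=2\lambda(0)B+\lambda'(0)\,{\rm Id}$.
\end{proof}

\section{Degeneration at the focal points}\label{s.focal}

In this section, we assume $\nu=0$ and use the notation of Definition \ref{d.focal}. Let $F$ be the germ along the diagonal of
$$\{(t,y)\in C\times\sU,\ \mu(t)=\mu(y)\}.$$
Its fiber $F_t$ parametrizes the deformations of $C$ fixing $t$. The map $\pi:F_t\to Z$ is locally biholomorphic exactly when $t$ is not focal. For a focal point $t_0$, let $k_e$ be the number of Jordan blocks of $B$ with eigenvalue $t_0$ and size at least $e$.

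\begin{lemma}\label{l.extend}
For a general member $C$, the following hold.
\begin{itemize}
\item[(i)] There is a meromorphic homomorphism $\varphi:V\otimes\sO_C\to\mu^*TX\otimes TC^{-1}$, holomorphic and injective at $t=\infty$, such that $\varphi_t(\pi(y))$ is holomorphic and nowhere zero on $F$ and spans $\tau(y)\otimes TC^{-1}$.
\item[(ii)] Near a focal point $t_0$, there are frames $\xi_1,\ldots,\xi_p$ of $T^\mu|_F$ and $z_1,\ldots,z_p$ of $\pi^*TZ|_F$ such that $\rd\pi(\xi_i)=(t-t_0)^{j_i}z_i$. The nonzero $j_i$ are the sizes of the Jordan blocks of $B$ at $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sM\subset{\rm Hom}(V,\mu^*TX)$ be the subsheaf of homomorphisms which send $\pi$ into $\tau$ up to order $j$ along the fibers of $\mu$. It is the kernel of a map of vector bundles on $\sU$. An endomorphism of $V$ having all points of $Z$ as eigenvectors is a scalar. So for large $j$, the sheaf $\sM$ has rank one and is generated by the frame on $\sU^o$, after shrinking $\sU^o$.

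Analytic subsets of codimension two in $\sU$ do not dominate $\sK$. Passing to a neighborhood of a general point of $\sK$, we may thus assume that $\sM$ is a line subbundle. It is constant along the fibers of $\mu$ on $\sU^o$, hence everywhere. So it is locally generated by the pull-back of a homomorphism $f:V\to TX$ defined on an open subset of $X$. By analytic continuation, $f(\pi(y))\in\tau(y)$ everywhere.

The locus $\Theta\subset\sU$ where $f$ is not injective is a proper analytic subset, and locally it is a union of fibers of $\mu$. Shrinking $\sK$ again, we may assume that $\Theta$ is a disjoint union of sections of $\rho$. Each of them is locally the zero divisor of a function $g$ pulled back from $X$, and $g$ restricts to a local coordinate on $C$. Outside $\Theta$, the vector $f(\pi)$ is nonzero, and $\pi=f^{-1}\circ\tau$ is an immersion on the fibers of $\mu$. Dividing $f$ by a power of $g$, we make $f(\pi)$ holomorphic and nowhere zero near $\Theta$ as well. Then $\varphi_t:=f_t\otimes f_t(\alpha)^{-1}$ does not depend on the choices and satisfies (i).

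The homomorphism $\rd\pi:T^\mu\to\pi^*TZ$ is invertible outside $\Theta$. Away from a subset of codimension two, which we discard, its ideals of minors are generated by powers of $g$. So it can be diagonalized locally, with powers of $g$ as entries. On $F$, the function $g$ is a unit multiple of $t-t_0$. On the diagonal, the homomorphism is $t-B$. This gives (ii).
\end{proof}

From now on, $C$ is general. We call a rational map $t\mapsto\ell_t\in V^*$ {\em admissible} if the function $\ell_t(\pi(y))$ is holomorphic on $F$. If $\ell_t$ has a pole at $t_0$, then its leading coefficient vanishes on $\pi(F_{t_0})$. As $Z$ is nondegenerate, poles occur only at focal points.

\begin{lemma}\label{l.adm}
Let $\ell\in V^*$.
\begin{itemize}
\item[(i)] If $\ell(\alpha)=0$, there is an admissible $\ell_t=\ell/t+O(t^{-2})$ with $\ell_t(\alpha)=0$ and $\ell_t|_{T_\alpha}=\ell\circ(t-B)^{-1}$.
\item[(ii)] If $\ell(\hT_\alpha)=0$, there is an admissible $\ell_t=\ell/t^2+O(t^{-3})$ with $\ell_t(\hT_\alpha)=0$.
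\end{itemize}
In both cases, $\ell_t=\zeta\circ\varphi_t$ for some $\zeta\in H^0(C,\mu^*T^*X\otimes TC)$.
\end{lemma}

\begin{proof}
Every $\zeta\circ\varphi_t$ is admissible by Lemma \ref{l.extend} (i). For general $t$, the map $\varphi_t$ sends $\C\alpha$ and $\hT_\alpha$ onto the twists of $TC$ and $P$. The annihilators of $TC$ and $P$ in $\mu^*T^*X\otimes TC$ are $\sO(1)^{\oplus p}\oplus\sO(2)^{\oplus q}$ and $\sO(2)^{\oplus q}$. They have sections vanishing at $\infty$ to order one, respectively two, with any prescribed leading term. Since $\varphi_\infty$ is injective, this gives the required $\ell_t$. In (i), differentiating $\ell_t\circ\pi$ along $T^\mu$ shows that $\ell_t\circ(t-B)$ is an entire function of $t$. Its limit at $\infty$ is $\ell|_{T_\alpha}$, so it is constant.
\end{proof}

The next two lemmas show that poles of low order give lines and poles of high order give tangent hyperplanes.

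\begin{lemma}\label{l.line}
Let $t_0$ be a focal point at which all the maps $\ell_t$ of Lemma \ref{l.adm} have at most simple poles. Then $Z$ contains the linear subspace $\BP(\C\alpha+{\rm Ker}(B-t_0))$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.adm} (i), $(t-B)^{-1}$ has a simple pole at $t_0$. So $E:={\rm Ker}(B-t_0)$ is the whole generalized eigenspace. Let $t_1,\ldots,t_r$ be the other focal points, with generalized eigenspaces $E_1,\ldots,E_r$.

We construct a formal map $\varepsilon\mapsto\beta(\varepsilon)$ from $(E,0)$ to $(Z,\alpha)$, with derivative the inclusion $E\subset T_\alpha$, which lifts to $F$ near each of $t_1,\ldots,t_r$. Use the linear projection to $T_\alpha$ as a coordinate on $Z$. Near $t_i$, choose coordinates $(t,\xi)$ on $F$, with $\xi\in T_\alpha$, such that
$$\pi(t,\xi)=(t-B)\xi+O(\xi^2).$$
We seek power series $\xi_i(t,\varepsilon)$ in $\varepsilon$, without constant term and with coefficients holomorphic at $t_i$, such that $\pi(t,\xi_i(t,\varepsilon))=\beta(\varepsilon)$. In degree $d$ with respect to $\varepsilon$, this reads
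\begin{equation}\label{e.lift}
(t-B)\,\xi_i^{(d)}(t)=\beta^{(d)}+g_i^{(d)}(t),\qquad1\leq i\leq r,
\end{equation}
where $g_i^{(d)}$ is holomorphic at $t_i$ and is determined by the terms of lower degree. The cokernel of $t-B$ on the germs of $T_\alpha$-valued functions at $t_i$ is $E_i$, and a constant vector maps to its $E_i$-component. So (\ref{e.lift}) can be solved with $\beta^{(1)}=\varepsilon$ and, for $d\geq2$, with a suitable $\beta^{(d)}$ taking values in $E_1\oplus\cdots\oplus E_r$.

Now regard $\beta(\varepsilon)$ as a vector in the affine chart. For $\ell_t$ in Lemma \ref{l.adm}, the coefficients of $\ell_t(\beta(\varepsilon))$ are rational functions of $t$. They are holomorphic at $t_1,\ldots,t_r$ by admissibility, so their only possible pole is a simple one at $t_0$. In case (ii), they are also $O(t^{-2})$ at $\infty$, hence zero. Therefore $\beta(\varepsilon)=\alpha+e(\varepsilon)$ with $e(\varepsilon)$ taking values in $T_\alpha$. By case (i), $(t-B)^{-1}e(\varepsilon)$ has no pole other than $t_0$, so $e(\varepsilon)$ takes values in $E$. As $e(\varepsilon)=\varepsilon+O(\varepsilon^2)$, the formal completion of $\alpha+E$ at $\alpha$ lies in $Z$.
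\end{proof}

\begin{lemma}\label{l.tangent}
Let $\ell_t$ be admissible, with a pole of order $e\geq1$ at $t_0$ and leading coefficient $n\in V^*$. Assume that $n(\hT_\alpha)=0$ or $k_e=0$. If $k_1+k_e<p$, then the hyperplane $n=0$ is tangent to $Z$ along a curve through $\alpha$.
\end{lemma}

\begin{proof}
We know that $n\circ\pi=0$ on $F_{t_0}$. Differentiating $\ell_t\circ\pi$ along the vectors $\xi_i$ of Lemma \ref{l.extend} (ii), we see that $(t-t_0)^{j_i}\ell_t(z_i)$ is holomorphic. Hence $n(z_i)=0$ on $F_{t_0}$ whenever $j_i<e$. Let $W\subset F_{t_0}$ be the set of points $y$ such that the hyperplane is tangent to $Z$ at $\pi(y)$. It is defined by $k_e$ equations and contains the base point, so $\dim W\geq p-k_e$. The derivative of $\pi|_{F_{t_0}}$ has corank $k_1$ at the base point, so the fiber of this map has dimension at most $k_1$. Since $p-k_e>k_1$, the map $\pi$ is nonconstant on some arc of $W$ through the base point.
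\end{proof}

\begin{proposition}\label{p.scalar}
Suppose that $\alpha$ lies on no line in $Z$, and on no curve along which a hyperplane is tangent to $Z$. Then $B$ is a scalar.
\end{proposition}

\begin{proof}
Suppose not. Then $k_1<p$ at every focal point. By Lemma \ref{l.tangent} with $k_e=0$, the order of a pole of an admissible map is at most the size of the largest Jordan block at that point. By Lemma \ref{l.line}, every eigenvalue must then have a block of size at least two.

Since $Z\neq\BP V$, there is a nonzero $\ell_t$ as in Lemma \ref{l.adm} (ii). All its leading coefficients vanish on $\hT_\alpha$. By Lemma \ref{l.tangent}, at a pole of order $e$ we have
\begin{equation}\label{e.count}
k_1+k_e\geq p.
\end{equation}
In particular $2k_1\geq p$, and the generalized eigenspace, whose dimension is $k_1+k_2+\cdots$, has dimension greater than $p/2$. So $\ell_t$ has only one pole. Its order is at least two, because $\ell_t=O(t^{-2})$. Now (\ref{e.count}) shows that $B$ has a single eigenvalue and no block of size greater than two. Translating $t$, we may assume that $B^2=0$ and $B\neq0$.

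All poles of admissible maps now lie at $t=0$ and have order at most two. Thus $\ell/t^2$ is admissible whenever $\ell(\hT_\alpha)=0$. If $\ell$ annihilates $\C\alpha+{\rm Im}(B)$, then the map in Lemma \ref{l.adm} (i) is $\ell/t+\ell'/t^2$ with $\ell'(\hT_\alpha)=0$. So $\ell/t$ is admissible, and $\ell$ vanishes on $\pi(F_0)$. Hence $\pi(F_0)\subset\alpha+{\rm Im}(B)$. But the derivative of $\pi|_{F_0}$ at the base point is $-B$. Therefore $Z$ contains $\alpha+{\rm Im}(B)$, and with it a line through $\alpha$, a contradiction.
\end{proof}

\section{Local flatness and complete intersections}\label{s.flat}

\begin{proof}[Proof of Theorem \ref{t.flat}]
We first check that $\nu=0$. In the first case of (1), this is Proposition \ref{p.nu}. In the second case, the tangent map at a general $x\in X$ is a finite birational morphism onto the VMRT, by \cite{Ke} and \cite{HM04}. It is an isomorphism because $Z$ is nonsingular. So $\nu(x,\cdot)$ extends to a section of $TZ(1)$ over all of $Z$, and vanishes.

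Define $\sigma_x:\wedge^2V\to V$ by $[u^\sharp,v^\sharp]=\sigma_x(u,v)^\sharp$ at $x\in M$. By Lemma \ref{l.bracket}, Lemma \ref{l.H} and Proposition \ref{p.scalar}, the map $\sigma_x(\alpha,\cdot)$ preserves $\hT_\alpha$ and induces a scalar $h_x(\alpha)$ on $\hT_\alpha/\C\alpha$. This holds for general $(x,\alpha)\in\sU^o$, hence for all $x\in M$ and all $[\alpha]\in Z$. Thus $h_x\in H^0(Z,\sO(1))=V^*$. Put
$$\sigma'_x(u,v):=\sigma_x(u,v)-h_x(u)v+h_x(v)u.$$
Then $\sigma'_x(\alpha,\hT_\alpha)\subset\C\alpha$, which defines a section of $\Omega^1_Z(1)$. By (3), this section vanishes, and consequently $\sigma'_x=0$.

Let $\eta$ be the $V$-valued 1-form dual to the frame, and regard $h$ as the 1-form $h\circ\eta$. We have shown that $\rd\eta=-h\wedge\eta$. So $\rd h\wedge\eta=0$, and $\rd h=0$ because $\dim V\geq3$. Writing $h=\rd\log g$, we get $\rd(g\eta)=0$. Hence the vector fields $g^{-1}v^\sharp$ commute.
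\end{proof}

\begin{proof}[Proof of Corollary \ref{c.CI}]
If $Z$ is covered by lines, this is Theorem 1.7 of \cite{FH}. Otherwise we verify the conditions of Theorem \ref{t.flat}. Let $[m_1,\ldots,m_c]$ be the multi-degree, so that $e:=\sum(m_i-1)\geq3$. We use the vanishing theorem for nonsingular complete intersections of dimension $p$ (\cite{Br}, see also \cite{FH}):
$$H^0(Z,\Omega^r_Z(k))=0\quad\mbox{ for }1\leq r<p\mbox{ and }k\leq r.$$
It gives $H^0(Z,\Omega^1_Z(1))=0$. It also gives $H^0(Z,TZ(1))=0$, because $TZ(1)\cong\Omega_Z^{p-1}(p+2-e)$. Moreover, $Z$ is linearly normal.

The conormal bundle of $Z$ is $N_Z^*=\bigoplus\sO(-m_i)$. A hyperplane tangent along a curve would give a nonzero section of $N_Z^*(1)$ on that curve, which is impossible. Finally, suppose that $\varpi\in\wedge^2V^*$ annihilates the tangent lines. Then $\alpha\mapsto\varpi(\alpha,\cdot)$ is a section of $N^*_Z(2)$, so it is the derivative of a quadratic form vanishing on $Z$. As $Z$ is nondegenerate, $\varpi$ is symmetric, hence zero.
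\end{proof}

The condition on tangent hyperplanes in Theorem \ref{t.flat} is needed, even when $Z$ is of general type.

\begin{example}\label{e.Segre}
Let $W=\C^4$, and let $Z_1\subset\BP W$ and $Z_2\subset\BP W^*$ be very general surfaces of degrees 5 and 6. Consider the Segre product
$$Z=Z_1\times Z_2\subset\BP V,\qquad V=W\otimes W^*={\rm End}(W).$$
It is of general type and $\Gamma_Z$ is trivial. It is linearly normal, and $H^0(Z,\Omega^1_Z(1))=0$ by the K\"unneth formula. The tangent lines of each $Z_i$ span the second exterior power and neither $Z_i$ lies on a quadric, so the tangent lines of $Z$ span $\wedge^2V$.

In $\BP(V\oplus\C)$, let $A_1$ be the set of matrices of rank three with kernel in $Z_1$. Let $A_2$ be the set of points $[w\otimes\phi]$ at infinity with $[\phi]\in Z_2$. These are submanifolds of codimensions 2 and 11. The lines through $g\in{\rm GL}(W)$ meeting both of them are
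$$\{g(1+t\,v\otimes\phi)\},\qquad[v]\in Z_1,\ [\phi]\in Z_2,\ \phi(v)\neq0.$$
Blow up a neighborhood of such a line along $A_1$ and $A_2$. The normal bundle of the proper transform has degree $15-1-10=4$, and it is semipositive because of the left action of ${\rm GL}(W)$. The tangent directions of the deformations through $g$ form an open subset of the 4-dimensional variety $g\cdot Z$. By Lemma 4.10 of \cite{Hw21}, we obtain a family of unbendable rational curves, which is $Z$-isotrivial with the left-invariant frame.

For $\alpha=v\otimes\phi$, the commutator $\beta\mapsto[\alpha,\beta]$ acts on the two factors of $T_\alpha$ by $-\phi(v)$ and $\phi(v)$. So $H$ is not a scalar. Since $\Gamma_Z$ is trivial, the frame is unique up to multiplication by a function, which changes $H$ only by a scalar factor and a scalar summand. Hence the family is not locally flat.
\end{example}

\section{Legendrian varieties and the Heisenberg group}\label{s.Leg}

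Throughout this section, $Z=S\subset\BP V$ and $D\subset TX$ are as in Theorem \ref{t.main}, with $\dim V=2m$ and $p=m-1$. As recalled in the introduction of \cite{Hw21}, the VMRT at every point is Legendrian in $\BP D_x$, and the line bundle $L=TX/D$ has degree one on the curves. In particular, the frame identifies $V$ with $D_x$. Under either (a) or (b), the group $\Gamma_S$ is finite and $S$ is not covered by lines.

We begin with standard properties of Legendrian varieties (see \cite{Bu}). Write $\alpha^\perp$ for the $\omega$-orthogonal complement of $\alpha$. Then $\II$ takes values in $\alpha^\perp/\hT_\alpha$, which is dual to $\hT_\alpha/\C\alpha$, and
$$c(\beta,\beta',\beta''):=\omega(\beta,\II(\beta',\beta''))$$
is a symmetric trilinear form on $\hT_\alpha/\C\alpha$.

\begin{lemma}\label{l.Leg}
\begin{itemize}
\item[(i)] For general $\alpha$, if $c(\beta,\cdot,\cdot)=0$, then $\beta\in\C\alpha$.
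\item[(ii)] A 2-form on $V$ annihilating the tangent lines of $S$ is a multiple of $\omega$.
\item[(iii)] $S$ lies on no quadric.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, the general fibers of the Gauss map are linear subspaces of positive dimension. In (ii) and (iii), write the given bilinear form as $\omega(A\cdot,\cdot)$. Then $A\alpha\in\hT_\alpha^\perp=\hT_\alpha$, so $\exp(\C A)$ preserves $S$. As $\Gamma_S$ is finite, $A$ is a scalar. This proves (ii), and also (iii), because there the form is symmetric.
\end{proof}

\begin{proposition}\label{p.one}
If $\nu=0$, then $H$ has a single eigenvalue.
\end{proposition}

\begin{proof}
It suffices to prove this for $B$ and a general member $C$. The second fundamental forms of the VMRT's along $C$ define a homomorphism
$${\rm Sym}^2T^\mu\otimes T^\rho\to\mu^*TX/P$$
between trivial bundles on $C$. So they have constant rank, an observation going back to \cite{Mo}. By Lemma \ref{l.Leg} (i), this rank is $p$. Thus at every $t\in C$, the second osculating space of the VMRT is the orthogonal complement of $T_tC$ in $D$. The cubic form is then nonzero, so the third osculating space is all of $D$.

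Let $\chi_t=\varphi_t^{-1}:D\otimes TC^{-1}\to V$, with $\varphi$ from Lemma \ref{l.extend}. It sends the holomorphic parametrization $\varphi_t(\pi(y))$ of the VMRT to $\pi(y)$. The derivatives of this parametrization along $F_t$ span $D\otimes TC^{-1}$ for every $t$. Therefore $\chi$ is holomorphic on all of $C$.

The Levi form on $D\otimes TC^{-1}$ is everywhere nondegenerate, with values in $L\otimes TC^{-2}\cong\sO(-3)$. By Lemma \ref{l.Leg} (ii), $\chi^*\omega$ is the product of the Levi form with a nonzero section $r\in H^0(C,\sO(3))$. Hence $\varphi$ is the adjoint of $\chi$ divided by $r$. It follows that the poles of the maps $\ell_t$ in Lemma \ref{l.adm} are bounded by the zero divisor of $r$.

Where $r\neq0$, the map $\chi_t$ is invertible and $\pi$ is an immersion on $F_t$. So every focal point is a zero of $r$. If there were two distinct focal points, one of them would be a simple zero of the cubic $r$. Lemma \ref{l.line} would then give a line in $S$ through the general point $\alpha$, a contradiction.
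\end{proof}

By Lemma \ref{l.Leg} (ii), there is a contact form $\theta$ on $M$ with $\rd\theta(u^\sharp,v^\sharp)=-\omega(u,v)$. Let $R$ be its Reeb field, and define $\sigma$ and $\Sigma$ at each point of $M$ by
$$[u^\sharp,v^\sharp]=\omega(u,v)R+\sigma(u,v)^\sharp,\qquad\Sigma(u,v,w)=\omega(\sigma(u,v),w).$$
The form $\Sigma$ is antisymmetric in its first two arguments, and $\rd(\rd\theta)=0$ gives
\begin{equation}\label{e.cyc}
\Sigma(u,v,w)+\Sigma(v,w,u)+\Sigma(w,u,v)=0.
\end{equation}
Define a quadratic map $Q:V\to V$ by $\omega(Q(v),w)=\Sigma(w,v,v)$. It determines $\Sigma$. Indeed, if $Q=0$, then $\Sigma$ is totally antisymmetric, and it vanishes by (\ref{e.cyc}).

\begin{lemma}\label{l.Q}
We have $Q(\alpha)\in\hT_\alpha$ and $Q(\alpha)\equiv\nu$ modulo $\C\alpha$. Moreover, $\nu=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.bracket}, for $\beta,\beta'\in\hT_\alpha$,
\begin{equation}\label{e.Sigma}
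\Sigma(\alpha,\beta,\beta')=c(\nu,\beta,\beta').
\end{equation}
Taking $\beta'=\alpha$, we get $\Sigma(\alpha,\beta,\alpha)=0$, which means $Q(\alpha)\in\hT_\alpha$. Extend $\beta$ to a tangent vector field on the cone over $S$ and differentiate the last identity along $\beta'$:
$$\Sigma(\beta',\beta,\alpha)+\Sigma(\alpha,\p_{\beta'}\beta,\alpha)+\Sigma(\alpha,\beta,\beta')=0.$$
The first term vanishes by (\ref{e.cyc}) and the symmetry of (\ref{e.Sigma}). The second term is $-c(Q(\alpha),\beta,\beta')$. Thus $Q(\alpha)\equiv\nu$ by Lemma \ref{l.Leg} (i).

In case (a), $\nu=0$ by Proposition \ref{p.nu}. In case (b), the quadratic vector field $Q$ is tangent to the cone over $S$. So it defines a section of $TS(1)$, which must vanish.
\end{proof}

\begin{proposition}\label{p.torsion}
There are a holomorphic map $h:M\to V^*$ and a vector field $R'$ on $M$ with $\theta(R')=1$ such that
$$[u^\sharp,v^\sharp]=h(u)v^\sharp-h(v)u^\sharp+\omega(u,v)R'\qquad\mbox{for all }u,v\in V.$$
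\end{proposition}

\begin{proof}
Fix a point of $M$. By Lemma \ref{l.Q}, we have $Q(\alpha)=\kappa(\alpha)\alpha$ for a function $\kappa$ on an open subset of the cone over $S$. In other words,
\begin{equation}\label{e.kappa}
\Sigma(w,\alpha,\alpha)=\kappa\,\omega(\alpha,w)\qquad\mbox{for all }w\in V.
\end{equation}
We show that $\kappa$ is linear by computing the trace of $A:=\sigma(\alpha,\cdot)$ along the flag $\C\alpha\subset\hT_\alpha\subset\alpha^\perp\subset V$.

The map $A$ kills $\alpha$ and induces $H$ on $\hT_\alpha/\C\alpha$. By (\ref{e.kappa}), $\omega(Aw,\alpha)=\kappa\,\omega(w,\alpha)$. So $A$ preserves $\alpha^\perp$ and acts on $V/\alpha^\perp$ by $\kappa$. Next, differentiate (\ref{e.kappa}) along $\beta\in\hT_\alpha$ and then put $w=n\in\alpha^\perp$. This gives
$$\Sigma(n,\beta,\alpha)+\Sigma(n,\alpha,\beta)=\kappa\,\omega(\beta,n).$$
By (\ref{e.cyc}), the left hand side is $\Sigma(\alpha,\beta,n)-2\Sigma(\alpha,n,\beta)$. Hence
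\begin{equation}\label{e.dual}
2\,\omega(\beta,An)=\omega((\kappa-H)\beta,n).
\end{equation}
So $A$ acts on $\alpha^\perp/\hT_\alpha$ by the transpose of $\frac12(\kappa-H)$.

By (\ref{e.Sigma}), $\Sigma(\alpha,\beta,\beta)=0$ for every tangent vector field $\beta$. Differentiating along $\beta$, we get
$$\omega(A\,\p_\beta\beta,\beta)+\omega(A\beta,\p_\beta\beta)=0.$$
With (\ref{e.dual}), this becomes
\begin{equation}\label{e.cubic}
3\,c(H\beta,\beta,\beta)=\kappa\,c(\beta,\beta,\beta).
\end{equation}
By Proposition \ref{p.one}, $H$ is the sum of a scalar $h(\alpha)$ and a nilpotent endomorphism. By (\ref{e.cubic}), the nonzero cubic form $c$ is an eigenvector of the nilpotent part, with eigenvalue $\kappa-3h$. Hence $\kappa=3h$, and
$${\rm tr}\,\sigma(\alpha,\cdot)=ph+\tfrac12p(\kappa-h)+\kappa=(2p+3)\,h(\alpha).$$
Thus $h$ is the restriction of a linear form on $V$, which depends holomorphically on the point of $M$.

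The components of $Q(v)-3h(v)v$ are quadrics vanishing on $S$. They are zero by Lemma \ref{l.Leg} (iii). The form
$$h(u)\,\omega(v,w)-h(v)\,\omega(u,w)-2\,\omega(u,v)\,h(w)$$
is antisymmetric in $u,v$, satisfies (\ref{e.cyc}), and has the quadratic map $3h(v)v$. So it equals $\Sigma$. The proposition follows with $R'=R-2(h^\flat)^\sharp$, where $h^\flat\in V$ is defined by $\omega(h^\flat,\cdot)=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\eta$ be the $V$-valued 1-form on $M$ with $\eta(v^\sharp)=v$ and $\eta(R')=0$. Regard $h$ as the 1-form $h\circ\eta$, and let $\Omega=\omega(\eta\,\cdot,\eta\,\cdot)$. By Proposition \ref{p.torsion},
$$\rd\eta=-h\wedge\eta+\theta\wedge\Phi\eta,\qquad\rd\theta=-\Omega+\theta\wedge\gamma$$
for some function $\Phi:M\to{\rm End}(V)$ and some 1-form $\gamma$. Put
$$\Psi(u,v)=\tfrac12\big(\omega(\Phi u,v)+\omega(u,\Phi v)\big),$$
regarded as a 2-form by means of $\eta$. Then $\rd\Omega=-2h\wedge\Omega+2\theta\wedge\Psi$.

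Modulo $\theta$, the identity $\rd^2\theta=0$ gives $(2h-\gamma)\wedge\Omega\equiv0$. As $m\geq2$, we may take $\gamma=2h$. The full identity $\rd^2\theta=0$ then gives $\rd h\equiv-\Psi$ modulo $\theta$. Consequently, $\rd^2\eta=0$ implies
\begin{equation}\label{e.Bianchi}
\Psi\wedge\eta\equiv\Omega\wedge\Phi\eta\mod\theta.
\end{equation}

Let $\omega(u,v)=1$, and let $w,w'$ be orthogonal to $u$ and $v$. Evaluating (\ref{e.Bianchi}) on $u,v,w$ and pairing with $w'$, we obtain
$$\omega(\Phi w,w')=\Psi(u,v)\,\omega(w,w').$$
Every vector $w$ is orthogonal to some such pair $u,v$. Taking $w'=w$, we see that $\omega(\Phi\cdot,\cdot)$ is antisymmetric, so it equals $\Psi$. The same equation now shows that the trace of $\Psi$ with respect to $\omega$ is $m\Psi(u,v)$. Thus $\Psi(u,v)$ does not depend on the pair $u,v$ with $\omega(u,v)=1$. Hence $\Phi=a\,{\rm Id}$ for a function $a$.

With $h'=h-a\theta$, we have
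$$\rd\eta=-h'\wedge\eta,\qquad\rd\theta=-\Omega-2h'\wedge\theta.$$
The first equation implies $\rd h'\wedge\eta=0$, so $h'=\rd\log g$ locally. Then
$$\rd(g\eta)=0,\qquad\rd(g^2\theta)=-g^2\Omega.$$
These are the Maurer--Cartan equations of $\BH$. So there is a local biholomorphism $M\to\BH$ sending each $g^{-1}v^\sharp$ to the left-invariant vector field determined by $v$. It preserves the contact structures.

Since $\nu=0$, our curves are the integral curves of the fields $\alpha^\sharp$, $[\alpha]\in S$, and so they are sent to $S$-lines. Given $(x,\alpha)\in\sU^o$, we compose with a left translation so that $x$ is sent to the identity. We obtain a local isomorphism from $\sU$ to the universal family of the deformations of $C_\alpha$, preserving $T^\rho$ and $T^\mu$. By Lemma \ref{l.germ}, it extends to a germ-equivalence between the member through $(x,\alpha)$ and $C_\alpha$. This equivalence preserves the contact structures by analytic continuation.
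\end{proof}

\end{document}
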